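\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\he{\mathcal{E}}
\def\hd{\mathcal{D}}
\def\E{\mathbb{E}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title{\bf\Large The Erd\H{o}s Matching Conjecture for Hypergraphs with Matching Number Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\hf\subset\binom{[n]}{k}$ be a $k$-graph without three pairwise disjoint edges. We prove that $|\hf|\leq\binom{n}{k}-\binom{n-2}{k}$ for every $k$ and every $n\geq 3k+1$, with equality only if $\hf$ consists of all $k$-sets meeting a fixed pair. This settles the Erd\H{o}s Matching Conjecture for matching number two, the first case beyond the Erd\H{o}s--Ko--Rado Theorem, for all $n$ and $k$. We also prove the corresponding sharp bound for three cross-dependent families under the $p$-biased measure, for all $p\leq 1/3$.
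\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, and let $\binom{X}{k}$ denote the set of $k$-subsets of $X$. A family $\hf\subset\binom{[n]}{k}$ is called a $k$-graph. Its matching number $\nu(\hf)$ is the largest $s$ for which $\hf$ has $s$ pairwise disjoint edges. Two $k$-graphs with matching number $s$ are the clique $\binom{[(s+1)k-1]}{k}$ and
\[
\he(n,k,s)=\left\{E\in\binom{[n]}{k}\colon E\cap[s]\neq\emptyset\right\}.
\]
In 1965 Erd\H{o}s conjectured that one of them always has the largest possible size.

\begin{conj}[Erd\H{o}s Matching Conjecture \cite{E65}]\label{emc}
Let $n\geq(s+1)k$. Every $\hf\subset\binom{[n]}{k}$ with $\nu(\hf)\leq s$ satisfies
\begin{align}\label{1-1}
|\hf|\leq\max\left\{\binom{n}{k}-\binom{n-s}{k},\binom{(s+1)k-1}{k}\right\}.
\end{align}
\end{conj}

The conjecture is true for $k=2$ (Erd\H{o}s and Gallai \cite{EG}), for $k=3$ (\L uczak and Mieczkowska \cite{LM} for large $n$, Frankl \cite{F17a} in general) and for $n=(s+1)k$ (Kleitman \cite{K68}). For $s=1$ it is the following classical result.

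\begin{thm}[Erd\H{o}s--Ko--Rado Theorem \cite{EKR}, see also \cite{HM}]\label{ekr}
Let $n\geq 2k$ and let $\hf\subset\binom{[n]}{k}$ satisfy $\nu(\hf)\leq1$. Then $|\hf|\leq\binom{n-1}{k-1}$. For $n>2k$, equality holds only if $\hf$ consists of all $k$-sets containing a fixed element.
\end{thm}

For arbitrary $k$ and $s$, the bounds of \cite{E65,BDE,HLS} on $n$ were improved by Frankl to a linear one.

\begin{thm}[\cite{F13}]\label{frankl}
The inequality \eqref{1-1} holds for $n\geq(2s+1)k-s$.
\end{thm}

Much more is known when $s$ is large. Frankl and Kupavskii \cite{FK} proved \eqref{1-1} for $s\geq s_0$ and $n\geq\frac53sk-\frac23s$. Frankl \cite{F17b} and Kolupaev and Kupavskii \cite{KK} treated $n$ close to $(s+1)k$. For $s\geq s_0(k)$, Cao, Liu and Zhang \cite{CLZ} recently reached $n\geq(k+1)s$, and Chi, Sun and Wang \cite{CSW} then covered all $n$. The last two papers pass to fractional matchings, with an error that is negligible when $s$ is large in terms of $k$. (A proof of the whole conjecture was announced in \cite{M}. The later papers \cite{CLZ,CSW} regard the conjecture as open, and we make no use of \cite{M}.)

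These results do not apply when $s$ is small and $k$ is large. Already for $s=2$, Theorem \ref{frankl} leaves the range $3k+1\leq n\leq 5k-3$. Beyond $k=3$, this range has been closed for $k=4,5,6$, by a computer-assisted proof \cite{X}. Our main result closes it for every $k$.

\begin{thm}\label{main-1}
Let $k\geq1$ and $n\geq 3k+1$. If $\hf\subset\binom{[n]}{k}$ and $\nu(\hf)\leq2$, then
\begin{align*}
|\hf|\leq\binom{n}{k}-\binom{n-2}{k}.
\end{align*}
Equality holds if and only if $\hf$ is isomorphic to $\he(n,k,2)$.
\end{thm}

For $n=3k$, averaging over the partitions of $[n]$ into three $k$-sets gives Kleitman's bound $|\hf|\leq\frac23\binom{3k}{k}=\binom{3k-1}{k}$. Hence we obtain the following.

\begin{cor}
The Erd\H{o}s Matching Conjecture holds for $s=2$ and all $n$ and $k$.
\end{cor}

Frankl, Liu and Wang \cite{FLW} refined Conjecture \ref{emc} by asking for the maximum size $m(n,q,k,s)$ of a $k$-graph on $[n]$ with matching number at most $s$ that contains a clique on $q$ vertices. The largest clique in $\he(n,k,2)$ has $k+1$ vertices. So for all $n\geq3k+1$, Theorem \ref{main-1} shows that $m(n,q,k,2)$ equals $\binom nk-\binom{n-2}{k}$ if $q\leq k+1$, and is strictly smaller if $k+2\leq q<3k$.

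The heart of the matter is the case $n=3k+1$. As in Lov\'asz's proof \cite{L79} of Theorem \ref{ekr}, we expand the indicator function of $\hf$ in the eigenspaces of the Kneser graph. Lov\'asz's argument rests on the fact that a certain quadratic form is non-negative. We show that the absence of three disjoint edges forces a positive lower bound on the same form, and this bound is attained by $\he(3k+1,k,2)$. The proof uses an identity that is special to three sets (Proposition \ref{bits}), and it does not settle Conjecture \ref{emc} for any $s\geq3$.

The same identity yields a theorem about three different families. Call $\hf_1,\hf_2,\hf_3\subset2^{[n]}$ \emph{cross-dependent} if there are no pairwise disjoint sets $F_1\in\hf_1$, $F_2\in\hf_2$, $F_3\in\hf_3$. The $p$-biased measure of $\hf\subset 2^{[n]}$ is $\mu_p(\hf)=\sum_{F\in\hf}p^{|F|}(1-p)^{n-|F|}$.

\begin{thm}\label{main-2}
Let $0<p\leq1/3$. If $\hf_1,\hf_2,\hf_3\subset2^{[n]}$ are cross-dependent, then
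\[
\min_{1\leq i\leq 3}\mu_p(\hf_i)\leq1-(1-p)^2.
\]
\end{thm}

Three copies of $\{F\colon F\cap[2]\neq\emptyset\}$ give equality. Three copies of $\{F\colon|F|>n/3\}$, with $n$ large, show that the range of $p$ cannot be extended. Theorem \ref{main-2} is the biased form, for three families, of the rainbow version of Conjecture \ref{emc} (see \cite{HLS}).

It also answers a question in fair division for three agents. Babichenko, Feldman, Holzman and Narayan \cite{BFHN} asked for which $q$ the $q$-quantile share is feasible for all monotone valuations, and showed that for three agents this requires $q\leq 4/9$. For $q=4/9$ the bundles acceptable to an agent form a family with $\mu_{1/3}>5/9$. By Theorem \ref{main-2} the $4/9$-quantile share is therefore feasible for three agents and any number of goods.

We shall use the shifting operation of \cite{EKR}. For $1\leq i<j\leq n$, the family $S_{ij}(\hf)$ is obtained from $\hf$ by replacing each edge $F$ with $j\in F$, $i\notin F$ by $(F\setminus\{j\})\cup\{i\}$, unless the latter set is already in $\hf$.

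\begin{definition}
A family $\hf\subset\binom{[n]}{k}$ is \emph{shifted} if $S_{ij}(\hf)=\hf$ for all $i<j$. Equivalently, replacing an element of an edge by a smaller element outside it always gives an edge.
\end{definition}

One has $|S_{ij}(\hf)|=|\hf|$ and $\nu(S_{ij}(\hf))\leq\nu(\hf)$, and finitely many shifts turn any family into a shifted one (see \cite{F87}). We abbreviate $A\cup\{y\}$ to $A+y$ and $A\setminus\{x\}$ to $A-x$, and put
\[
\hf(i)=\{F-i\colon i\in F\in\hf\},\qquad\hf(\bar i)=\{F\in\hf\colon i\notin F\}.
\]
The indicator of a statement $P$ is denoted by $\one[P]$.

\section{A spectral inequality for shifted hypergraphs}

In this section we prove the inequality from which Theorem \ref{main-1} will follow. Throughout the section,
\[
k\geq2,\qquad n=3k+1,\qquad K=k+1.
\]

For real functions $g,g'$ on $\binom{[n]}{k}$, let $\langle g,g'\rangle$ be the average of $gg'$. Define two operators by
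\[
(Lg)(A)=\sum_{x\in A}\sum_{y\notin A}\bigl(g(A)-g(A-x+y)\bigr),\qquad
(Qg)(A)=\binom{n-k}{k}^{-1}\sum_{B\in\binom{[n]\setminus A}{k}}g(B).
\]
Thus $L$ is the Laplacian of the Johnson graph and $Q$ is the normalized adjacency operator of the Kneser graph. Their spectra are well known.

\begin{lem}[\cite{D73,L79}]\label{spectrum}
The space of real functions on $\binom{[n]}{k}$ has an orthogonal decomposition $V_0\oplus\cdots\oplus V_k$ such that $V_0\oplus\cdots\oplus V_j$ is spanned by the functions $A\mapsto\one[T\subset A]$ with $|T|=j$. On $V_j$ the operators $L$ and $Q$ act as multiplication by
\[
\lambda_j=j(n+1-j)\qquad\text{and}\qquad\rho_j=(-1)^j\prod_{i=0}^{j-1}\frac{k-i}{n-k-i},
\]
respectively.
\end{lem}

The assumption $\nu(\hf)\leq2$ enters only through the next observation.

\begin{prop}\label{bits}
Let $f_1,f_2,f_3\in\{0,1\}$ be not all equal to $1$. Put $N=f_1+f_2+f_3$ and $Z=\one[N=0]$, and for $\{i,j,l\}=[3]$ put
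\[
q_i=\one[f_j=f_l]-\frac13,\qquad\theta_i=q_i-\frac23Z.
\]
Then
\[
\sum_i\theta_i=0,\qquad\sum_i\theta_i^2\leq\frac23,\qquad
\sum_if_i\theta_i=\sum_if_iq_i=\frac23\bigl(\one[N=1]-\one[N=2]\bigr).
\]
\end{prop}

\begin{proof}
If $N=0$, then all $\theta_i$ and all $f_i$ vanish. If $N\in\{1,2\}$, then $\theta_i=q_i$ for all $i$, and exactly one $f_i$ differs from the other two. For this index $\theta_i=2/3$, and for the other two indices $\theta_i=-1/3$. The assertions follow.
\end{proof}

Let $(A_1,A_2,A_3,\{z\})$ be a uniformly random ordered partition of $[n]$ into three $k$-sets and a singleton. For $\hf\subset\binom{[n]}{k}$, let $\pi_t$ be the probability that exactly $t$ of the sets $A_1,A_2,A_3$ belong to $\hf$.

\begin{thm}\label{key}
Let $\hf\subset\binom{[n]}{k}$ be shifted with $\nu(\hf)\leq2$. Let $f$ be its indicator function and let $\mu=|\hf|/\binom nk$. If $\pi_2\geq\pi_1$, then
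\begin{align}\label{2-1}
(\pi_2-\pi_1)^2\leq\frac{9(k-1)}{n}\left(\frac{\pi_2}{3}-\frac{\mu(n\mu-k)}{2k+1}\right).
\end{align}
Moreover, equality implies $f\in V_0\oplus V_1\oplus V_2$.
\end{thm}

\begin{proof}
Put $f_i=f(A_i)$. Since $\nu(\hf)\leq2$, Proposition \ref{bits} applies and defines random variables $N,Z,q_i,\theta_i$. Let $\E_i$ denote the conditional expectation given the two sets $A_l$ with $l\neq i$. Under this conditioning the $K$-set $C_i=A_i+z$ is fixed, and $z$ is a uniformly random element of it. Note that $\E_iq_i=q_i$.

The plan is to replace $(f_1,f_2,f_3)$ in $\sum_i\E[f_iq_i]$ by a vector of smaller norm, and then to apply the Cauchy--Schwarz inequality. The new vector is built from a smoothed version of $f$. As the eigenvalues of $L$ are non-negative, there is a unique function $h$ with
\begin{align}\label{2-2}
(L+3K)h=f.
\end{align}

\begin{claim}\label{claim-1}
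We have $h\geq0$, and $h(B+i)\geq h(B+j)$ whenever $i<j$ and $B$ is a $(k-1)$-set avoiding $i$ and $j$.
\end{claim}

\begin{proof}
If $h$ attains its minimum at $A$, then $(Lh)(A)\leq0$, so $3Kh(A)\geq f(A)\geq0$.

Let $\tau$ be the transposition of $i$ and $j$, let $g=h-h\circ\tau$, and let $\hd=\{A\in\binom{[n]}{k}\colon i\in A,\ j\notin A\}$. Since $L$ commutes with $\tau$ and $\hf$ is shifted, the function $(L+3K)g=f-f\circ\tau$ is non-negative on $\hd$. Suppose that the minimum of $g$ on $\hd$ is negative and is attained at $A$. Consider a set $A'=A-x+y$. If $A'\in\hd$, then $g(A')\geq g(A)$. If $A'$ contains both or neither of $i$ and $j$, then $g(A')=0$. The only other possibility is $A'=A-i+j$, and then $g(A')=-g(A)>0$. Hence $(Lg)(A)\leq0$ and $((L+3K)g)(A)<0$, a contradiction.
\end{proof}

For $l\in[3]$ put $h_l=h(A_l)$. For $y\notin A_l$ and $S\subset[n]\setminus A_l$ put
\[
d_l(y)=\sum_{x\in A_l}\bigl(h(A_l-x+y)-h(A_l)\bigr),\qquad d_l(S)=\sum_{y\in S}d_l(y).
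\]
By \eqref{2-2} we have $d_l([n]\setminus A_l)=-(Lh)(A_l)=3Kh_l-f_l$. The two sets $C_i$ with $i\neq l$ have union $[n]\setminus A_l$ and intersection $\{z\}$. Therefore
\begin{align}\label{2-3}
\sum_{i\neq l}d_l(C_i)=d_l(z)+3Kh_l-f_l.
\end{align}
Now define
\[
\psi=N+2K\sum_{l=1}^3\bigl(d_l(z)-h_l\bigr),\qquad e_i=\E_i(f_i-\psi)\quad(i=1,2,3).
\]

\begin{claim}\label{claim-2}
$\E[Z\psi]\geq0$.
\end{claim}

\begin{proof}
Let $i\neq l$, and condition on the two $k$-sets other than $A_i$. By Claim \ref{claim-1}, $d_l(z)$ is a non-increasing function of $z\in C_i$. The variable $Z$ is either identically zero or equal to $1-f(C_i-z)$. Since $\hf$ is shifted, it is non-increasing in $z$ as well. Chebyshev's sum inequality gives $K\,\E_i[Zd_l(z)]\geq d_l(C_i)\,\E_iZ$, and so
\[
K\,\E[Zd_l(z)]\geq\E[Zd_l(C_i)].
\]
Sum this over the two indices $i\neq l$. By \eqref{2-3} and $Zf_l=0$,
\[
(2K-1)\,\E[Zd_l(z)]\geq3K\,\E[Zh_l].
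\]
Since $h\geq0$, it follows that $\E[Z(d_l(z)-h_l)]\geq0$. Together with $ZN=0$ this proves the claim.
\end{proof}

\begin{claim}\label{claim-3}
$e_1+e_2+e_3=0$.
\end{claim}

\begin{proof}
For $l\neq i$ we have $K\,\E_id_l(z)=d_l(C_i)$. Also,
\[
K\,\E_ih_i=\sum_{x\in C_i}h(C_i-x)=Kh_i+d_i(z),
\]
and applying $\E_i$ to this identity gives $\E_id_i(z)=0$. Consequently,
\begin{align}\label{2-4}
e_i=2Kh_i+2d_i(z)+\sum_{l\neq i}\bigl(2Kh_l-f_l-2d_l(C_i)\bigr).
\end{align}
Thus
\[
\sum_ie_i=2\sum_l\Bigl(d_l(z)+3Kh_l-f_l-\sum_{i\neq l}d_l(C_i)\Bigr),
\]
which is zero by \eqref{2-3}.
\end{proof}

Let $w_j$ be the squared norm of the projection of $f$ onto $V_j$, and put
\[
c_j=\frac{1}{\lambda_j+3K}\left(K-\frac{\lambda_j}{2k+1}+\rho_j(\lambda_j-K)\right).
\]

\begin{claim}\label{claim-4}
$\sum_i\E[e_i^2]=6\sum_{j=0}^kc_jw_j$.
\end{claim}

\begin{proof}
Since $\E_i$ is an orthogonal projection, $\E[e_i^2]=\E[e_i(f_i-\psi)]$. By Claim \ref{claim-3} and symmetry,
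\[
\sum_i\E[e_i^2]=\sum_i\E[e_if_i]=3\,\E[e_1f_1].
\]
Condition on $A_1=A$ and consider the terms of \eqref{2-4} for $i=1$. The element $z$ is uniform outside $A$, so $d_1(z)$ has mean $-(Lh)(A)/(2k+1)$. The variables $h_2$ and $f_2$ have means $(Qh)(A)$ and $(Qf)(A)$.

Next, $d_2(A_3+z)$ is the sum of $h(B)-h(A_2)$ over all $k$-sets $B\subset[n]\setminus A$ with $|B\cap A_2|=k-1$. This relation between $B$ and $A_2$ is symmetric, so $d_2(A_3+z)$ has mean zero. Given $A_2$, the element $z$ is uniform in $A_3+z$. Hence $d_2(z)$ and $d_2(A_3)$ both have mean zero. It follows that $d_2(C_1)=-(Lh)(A_2)-d_2(A_3)$ has mean $-(QLh)(A)$.

The terms with index $3$ have the same means as those with index $2$. So the mean of $e_1$ given $A_1=A$ is the value at $A$ of
\[
2Kh-\frac{2Lh}{2k+1}+2\bigl(2KQh-Qf+2QLh\bigr)=2\left(K-\frac{L}{2k+1}+Q(L-K)\right)h,
\]
where we used \eqref{2-2}. Substitute $h=(L+3K)^{-1}f$ and take the inner product with $f$. By Lemma \ref{spectrum} we get $\E[e_1f_1]=2\sum_jc_jw_j$.
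\end{proof}

\begin{claim}\label{claim-5}
We have $c_0=0$, and $c_j\leq\frac{k-1}{n}(\rho_j-\rho_1)$ for $1\leq j\leq k$. The inequality is strict for $j\geq3$.
\end{claim}

\begin{proof}
The first assertion follows from $\lambda_0=0$ and $\rho_0=1$. Note that $\rho_1=-\frac{k}{2k+1}$ and $\rho_2=\frac{k-1}{2(2k+1)}$. Put $t_j=(2k+1)(\rho_j-\rho_1)$. Then
\[
(2k+1)(\lambda_j+3K)c_j=t_j(\lambda_j-K)-K(\lambda_j-n).
\]
Since $(k-1)(\lambda_j+3K)-n(\lambda_j-K)=-2K(\lambda_j-n+2)$, we obtain
\begin{align}\label{2-5}
\frac{k-1}{n}(\rho_j-\rho_1)-c_j=\frac{K\bigl(n(\lambda_j-n)-2t_j(\lambda_j-n+2)\bigr)}{n(2k+1)(\lambda_j+3K)}.
\end{align}
For $j=1$ this is zero, because $\lambda_1=n$ and $t_1=0$. Let $j\geq2$. As $|\rho_j|$ decreases and $\lambda_j$ strictly increases with $j$, we have $2t_j\leq2t_2=n-2$ and $\lambda_j\geq\lambda_2=2n-2$. So the numerator in \eqref{2-5} is at least
\[
K\bigl(n(\lambda_j-n)-(n-2)(\lambda_j-n+2)\bigr)=2K(\lambda_j-\lambda_2).
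\]
This is non-negative, and positive for $j\geq3$.
\end{proof}

We now combine the claims. By Claim \ref{claim-3} we have $\sum_ie_i\theta_i=\sum_ie_iq_i$. Using $\E_iq_i=q_i$ and $\sum_iq_i=2Z$, and then Proposition \ref{bits} and Claim \ref{claim-2}, we get
\[
\sum_i\E[e_i\theta_i]=\sum_i\E[(f_i-\psi)q_i]=-\frac23(\pi_2-\pi_1)-2\,\E[Z\psi]\leq-\frac23(\pi_2-\pi_1).
\]
Since $\pi_2\geq\pi_1$ and $\sum_i\theta_i^2\leq2/3$, the Cauchy--Schwarz inequality gives $\frac49(\pi_2-\pi_1)^2\leq\frac23\sum_i\E[e_i^2]$. By Claims \ref{claim-4} and \ref{claim-5},
\begin{align}\label{2-6}
(\pi_2-\pi_1)^2\leq9\sum_{j=0}^kc_jw_j\leq\frac{9(k-1)}{n}\sum_{j=1}^k(\rho_j-\rho_1)w_j,
\end{align}
and the second inequality is strict unless $w_j=0$ for all $j\geq3$.

Finally, $w_0=\mu^2$, $\sum_{j\geq0}w_j=\mu$ and $\sum_{j\geq0}\rho_jw_j=\langle f,Qf\rangle=\E[f_1f_2]=\pi_2/3$. Hence
\[
\sum_{j=1}^k(\rho_j-\rho_1)w_j=\frac{\pi_2}{3}-\mu^2+\frac{k}{2k+1}(\mu-\mu^2)=\frac{\pi_2}{3}-\frac{\mu(n\mu-k)}{2k+1}.
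\]
Substituting this into \eqref{2-6} proves the theorem.
\end{proof}

\section{The extremal number for $n=3k+1$}

In this section we prove Theorem \ref{main-1} for shifted families on $3k+1$ vertices. We first deduce the bound from Theorem \ref{key}, and then identify the extremal family.

\begin{lem}\label{bound}
Let $k\geq2$ and $n=3k+1$. Suppose that $\hf\subset\binom{[n]}{k}$ is shifted, $\nu(\hf)\leq2$ and $|\hf|\geq|\he(n,k,2)|$. Then $|\hf|=|\he(n,k,2)|$, and the following hold.

(i) Among any three pairwise disjoint $k$-sets there is a member of $\hf$ and a non-member of $\hf$.

(ii) The indicator function of $\hf$ lies in $V_0\oplus V_1\oplus V_2$.
\end{lem}

\begin{proof}
We use the notation of Theorem \ref{key}. The assumption on $|\hf|$ says that
\begin{align}\label{3-1}
\mu\geq1-\frac{(2k+1)2k}{(3k+1)3k}=\frac{5k+1}{3n}.
\end{align}
Since $\pi_0+\pi_1+\pi_2=1$ and $\pi_1+2\pi_2=3\mu$, we have
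\begin{align}\label{3-2}
\pi_2-\pi_1=6\mu-3+3\pi_0\geq\frac{k-1}{n}+3\pi_0>0.
\end{align}
By \eqref{3-1} we also have $n\mu-k\geq(2k+1)/3$, and so
\[
\frac{\pi_2}{3}-\frac{\mu(n\mu-k)}{2k+1}\leq\frac{\pi_2-\mu}{3}=\frac{\pi_2-\pi_1}{9}.
\]
Now \eqref{2-1} yields $\pi_2-\pi_1\leq(k-1)/n$. Comparing with \eqref{3-2}, we see that $\pi_0=0$ and that equality holds in \eqref{3-1} and in \eqref{2-1}. Statement (i) follows from $\pi_0=0$ and $\nu(\hf)\leq2$. Statement (ii) follows from Theorem \ref{key}.
\end{proof}

\begin{lem}\label{unique}
Under the assumptions of Lemma \ref{bound}, $\hf=\he(n,k,2)$.
\end{lem}

\begin{proof}
It suffices to show that $[3,k+2]\notin\hf$, since shiftedness then gives $\hf\subset\he(n,k,2)$.

Let $k=2$, so that $n=7$ and $|\hf|=11$. If $\{1,6\}\notin\hf$, then $\hf\subset\binom{[5]}{2}$ and $|\hf|\leq10$. If $\{2,5\}\notin\hf$, then $\hf(\bar1)\subset\binom{[2,4]}{2}$ and $|\hf|\leq9$. So both pairs are edges, and hence $\{3,4\}\notin\hf$.

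From now on let $k\geq3$, and let $f$ be the indicator function of $\hf$. For a $(k-1)$-set $B\subset[2,n-1]$ put
\[
u(B)=f(B+1)-f(B+n).
\]
By shiftedness, $u(B)\in\{0,1\}$. The next claim is the familiar description of Boolean functions of degree one on a slice (cf.\ \cite{Fi}).

\begin{claim}\label{claim-6}
There is an $a\in[2,n-1]$ such that $u$ is constant on $\binom{Y}{k-1}$, where $Y=[2,n-1]\setminus\{a\}$.
\end{claim}

\begin{proof}
By Lemmas \ref{spectrum} and \ref{bound}(ii), $f(A)$ is a sum of real weights over the pairs contained in $A$. Hence $u(B)=\sum_{x\in B}\gamma_x$ for some real numbers $\gamma_x$. Exchanging one element of $B$ shows that $\gamma_x-\gamma_y\in\{0,\pm1\}$ for all $x,y$. So the $\gamma_x$ are all equal, or they take two values that differ by $1$. If each of two values were taken at least twice, then exchanging two elements of a suitable $B$ would change $u$ by $2$ (here we use $k-1\geq2$). Thus all but at most one of the $\gamma_x$ are equal.
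\end{proof}

Note that $|Y|=3(k-1)+1$. We distinguish two cases.

Case 1. $u=0$ on $\binom{Y}{k-1}$.

By shiftedness, for each $B\in\binom{Y}{k-1}$ the value $f(B+x)$ is the same for all $x\in[n]\setminus B$. Any two $k$-subsets of $Y$ are connected by a sequence of single exchanges inside $Y$, so this value does not depend on $B$ either. Choose pairwise disjoint $B,B',B''\in\binom{Y}{k-1}$. Then $f$ takes the same value on $B+1$, $B'+a$ and $B''+n$, contradicting Lemma \ref{bound}(i).

Case 2. $u=1$ on $\binom{Y}{k-1}$.

Now $B+1\in\hf$ and $B+n\notin\hf$ for all $B\in\binom{Y}{k-1}$. We show that
\begin{align}\label{3-3}
B+\min\{a,x\}\in\hf\quad\text{and}\quad B+\max\{a,x\}\notin\hf
\end{align}
for all $B\in\binom{Y}{k-1}$ and $x\in Y\setminus B$. Write $y=\min\{a,x\}$ and $y'=\max\{a,x\}$, and split $Y\setminus(B+x)$ into two $(k-1)$-sets $B'$ and $B''$. We apply Lemma \ref{bound}(i) repeatedly.

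Since $B+n\notin\hf$, one of $B'+y$ and $B''+y'$ is in $\hf$. By shiftedness, one of $B'+y$ and $B''+y$ is in $\hf$, say $B'+y$. As $B''+1\in\hf$, we get $B+y'\notin\hf$. Similarly, since $B+1\in\hf$, one of $B'+y$ and $B''+y'$ is not in $\hf$. By shiftedness, one of $B'+y'$ and $B''+y'$ is not in $\hf$, say $B'+y'$. As $B''+n\notin\hf$, we get $B+y\in\hf$. This proves \eqref{3-3}.

If $2<a<n-1$, choose $B$ avoiding $2$ and $n-1$. Then \eqref{3-3} gives $B+a\notin\hf$ for $x=2$ and $B+a\in\hf$ for $x=n-1$, which is absurd.

If $a=n-1$, then $\binom{[2,n-2]}{k}\subset\hf$ by \eqref{3-3}, and so $\binom{[n-2]}{k}\subset\hf$. As $n-2=3k-1$, any further edge would create a matching of size three. Thus $|\hf|=\binom{n-2}{k}=\binom nk-|\he(n,k,2)|$. This is impossible, because the density of $\he(n,k,2)$ is $(5k+1)/(3n)>1/2$.

Therefore $a=2$. By \eqref{3-3} no $k$-subset of $[3,n-1]$ is in $\hf$. In particular $[3,k+2]\notin\hf$, as required.
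\end{proof}

\section{The extremal number for general $n$}

In this section we complete the proof of Theorem \ref{main-1}. Both remaining steps are standard: the induction on $n$ goes back to \cite{EKR} (see also \cite{F87}), and for undoing a shift compare \cite{LM}.

\begin{lem}\label{shifted}
Let $k\geq1$ and $n\geq3k+1$. If $\hf\subset\binom{[n]}{k}$ is shifted, $\nu(\hf)\leq2$ and $|\hf|\geq|\he(n,k,2)|$, then $\hf=\he(n,k,2)$.
\end{lem}

\begin{proof}
We use induction on $n$, for all $k$ simultaneously. The case $k=1$ is trivial, and the case $k\geq 2$, $n=3k+1$ is Lemma \ref{unique}. Let $k\geq2$ and $n\geq3k+2$.

The families $\hf(\bar n)\subset\binom{[n-1]}{k}$ and $\hf(n)\subset\binom{[n-1]}{k-1}$ are shifted, and $\nu(\hf(\bar n))\leq2$. Suppose that $B_1,B_2,B_3\in\hf(n)$ are pairwise disjoint. Choose distinct $x_1,x_2,x_3\in[n]$ outside their union. By shiftedness the sets $B_i+x_i$ belong to $\hf$, a contradiction. So $\nu(\hf(n))\leq2$ as well. By the induction hypothesis,
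\[
|\hf|=|\hf(\bar n)|+|\hf(n)|\leq|\he(n-1,k,2)|+|\he(n-1,k-1,2)|=|\he(n,k,2)|.
\]
Hence equality holds, and the induction hypothesis gives $\hf(\bar n)=\he(n-1,k,2)$ and $\hf(n)=\he(n-1,k-1,2)$. Thus $\hf=\he(n,k,2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Suppose that $\nu(\hf)\leq2$ and $|\hf|\geq|\he(n,k,2)|$. By Lemma \ref{shifted}, a finite sequence of shifts transforms $\hf$ into $\he(n,k,2)$. This proves the bound. For the case of equality it remains to show the following: if $\nu(\hg)\leq2$ and $S_{ij}(\hg)$ consists of all $k$-sets meeting a pair $T$, then $\hg$ is isomorphic to $\he(n,k,2)$.

Let $\tau$ be the transposition of $i$ and $j$. The shift preserves the number of edges in each orbit $\{A,\tau(A)\}$. So if $A$ and $\tau(A)$ both meet $T$, then $A\in\hg$. If $T=\{i,j\}$, this gives $\hg=S_{ij}(\hg)$. Otherwise choose $t\in T\setminus\{i,j\}$. Then all $k$-sets containing $t$ belong to $\hg$. Since $n\geq3k$, it follows that $\nu(\hg(\bar t))\leq1$. Moreover, $\hg(\bar t)$ has $\binom{n-2}{k-1}$ edges on $n-1>2k$ vertices. By Theorem \ref{ekr} it consists of all $k$-subsets of $[n]\setminus\{t\}$ containing some fixed $t'$. Thus $\hg$ consists of all $k$-sets meeting $\{t,t'\}$.
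\end{proof}

\section{A cross-dependent theorem for biased measures}

In this section we prove Theorem \ref{main-2}. For a product measure, exposing the elements one at a time takes the place of the function $h$. We first recall a known monotonicity property (see, e.g., \cite{EKL}), which reduces the theorem to $p=1/3$.

\begin{lem}\label{mono}
Let $\hd\subset2^{[n]}$ be closed under taking subsets, let $0<p\leq1/3$, and define $\alpha\in(0,1]$ by $1-p=(2/3)^\alpha$. Then $\mu_p(\hd)\geq\mu_{1/3}(\hd)^\alpha$.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $a\geq b$ be the $\mu_{1/3}$-measures of $\hd(\bar n)\supset\hd(n)$ in $2^{[n-1]}$. By the induction hypothesis and the concavity of $x\mapsto x^\alpha$,
\[
\mu_p(\hd)\geq(1-p)a^\alpha+pb^\alpha=b^\alpha+\left(\frac{2a}{3}\right)^\alpha-\left(\frac{2b}{3}\right)^\alpha\geq\left(b+\frac{2(a-b)}{3}\right)^\alpha=\mu_{1/3}(\hd)^\alpha.\qedhere
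\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Adding supersets preserves cross-dependence, so we may assume that each $\hf_i$ is closed under taking supersets. By Lemma \ref{mono}, applied to $2^{[n]}\setminus\hf_i$, it suffices to treat $p=1/3$.

Colour the elements of $[n]$ independently and uniformly with the colours $1,2,3$. Let $A_i$ be the class of colour $i$ and let $f_i=\one[A_i\in\hf_i]$. Define $N,Z,q_i,\theta_i$ as in Proposition \ref{bits}, and let $\pi_t$ be the probability that $N=t$.

\begin{claim}\label{claim-7}
\[
-\sum_i\Cov(f_i,\theta_i)\leq\left(\frac13\Var N\right)^{1/2}\Bigl(\sum_i\Var\theta_i\Bigr)^{1/2}.
\]
\end{claim}

\begin{proof}
For a random variable $\varphi$, let $D_x\varphi$ be its conditional expectation given the colours of $[x]$, minus its conditional expectation given the colours of $[x-1]$. Then $\Cov(\varphi,\varphi')=\sum_x\E[D_x\varphi\,D_x\varphi']$.

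Fix $x$ and the colours of $[x-1]$, and let $\E'$ denote the resulting conditional expectation. A superscript $(l)$ with $l\in[3]$ indicates that $x$ is given colour $l$. The superscript $(0)$ indicates that $x$ is left out of all three classes; Proposition \ref{bits} applies in this situation too. Put
\[
m_i=\E'\bigl[f_i^{(i)}-f_i^{(0)}\bigr]\geq0,\qquad M_{il}=\E'\bigl[\theta_i^{(l)}-\theta_i^{(0)}\bigr].
\]
The columns of $M$ have sum zero. Since $q_i$ depends only on the two classes other than $A_i$, we have $M_{ii}=\frac23\E'[Z^{(0)}-Z^{(i)}]\geq0$. Hence the matrix $T$ given by $T_{il}=M_{il}-\frac13\sum_{l'}M_{il'}$ has zero row sums, zero column sums and non-negative trace.

Let $a_i=m_i-\frac13(m_1+m_2+m_3)$. If $x$ receives colour $l$, then
\[
D_xf_i=m_i\left(\one[i=l]-\tfrac13\right),\qquad D_xN=a_l,\qquad D_x\theta_i=T_{il}.
\]
The matrix $G$ given by $G_{il}=a_i\one[i=l]-\frac13(a_i+a_l)$ also has zero row and column sums. Therefore $\sum_{i,l}G_{il}T_{il}=\sum_ia_iT_{ii}$ and $\sum_{i,l}G_{il}^2=\sum_ia_iG_{ii}=\frac13\sum_ia_i^2$. Using that the $m_i$ and the trace of $T$ are non-negative, and then the Cauchy--Schwarz inequality, we get
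\begin{align*}
-\sum_i\E'[D_xf_i\,D_x\theta_i]&=-\frac13\sum_im_iT_{ii}\leq-\frac13\sum_ia_iT_{ii}\\
&\leq\frac13\Bigl(\frac13\sum_ia_i^2\Bigr)^{1/2}\Bigl(\sum_{i,l}T_{il}^2\Bigr)^{1/2}\\
&=\Bigl(\frac13\E'\bigl[(D_xN)^2\bigr]\Bigr)^{1/2}\Bigl(\sum_i\E'\bigl[(D_x\theta_i)^2\bigr]\Bigr)^{1/2}.
\end{align*}
Take expectations, sum over $x$, and apply the Cauchy--Schwarz inequality once more.
\end{proof}

Suppose for contradiction that $\mu_{1/3}(\hf_i)=\frac59+\varepsilon_i$ with $\varepsilon_i>0$ for $i=1,2,3$. Put $\varepsilon=\varepsilon_1+\varepsilon_2+\varepsilon_3$. By Proposition \ref{bits},
\[
\frac23(\pi_2-\pi_1)=-\sum_i\E[f_i\theta_i]=-\sum_i\Cov(f_i,\theta_i)-\sum_i\left(\varepsilon_i-\frac\varepsilon3\right)\E\theta_i.
\]
We have $\sum_i(\varepsilon_i-\varepsilon/3)^2\leq\frac23\varepsilon^2$ and $\sum_i\bigl(\Var\theta_i+(\E\theta_i)^2\bigr)\leq\frac23$. So Claim \ref{claim-7} and the Cauchy--Schwarz inequality give
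\begin{align}\label{5-1}
\frac23(\pi_2-\pi_1)\leq\left(\frac13\Var N+\frac23\varepsilon^2\right)^{1/2}\left(\frac23\right)^{1/2}.
\end{align}
On the other hand, $\E N=\frac53+\varepsilon$ implies $\pi_2-\pi_0=\frac23+\varepsilon$. Hence
\[
\pi_2-\pi_1=\frac13+2\varepsilon+3\pi_0,\qquad
\Var N=\pi_2+\pi_0-(\pi_2-\pi_0)^2\leq\frac29+2\pi_0.
\]
Squaring \eqref{5-1}, we arrive at
\[
2\left(\frac13+2\varepsilon+3\pi_0\right)^2\leq\frac29+2\pi_0+2\varepsilon^2.
\]
The left-hand side is at least $\frac29+4\pi_0+8\varepsilon^2$. As $\varepsilon>0$, this is a contradiction, and the theorem follows.
\end{proof}

\end{document}
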